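\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fU}{\mathfrak U}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Ybar}{{\overline Y}}
\newcommand{\cris}{{\rm cris}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\st}{{\rm st}}
\newcommand{\OA}{\cO\bA}
\newcommand{\OB}{\cO\bB}
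\newcommand{\Dar}{\mathbb D^{\rm ar}_{\log}}
\newcommand{\rH}{{\rm H}}
\newcommand{\RG}{{\rm R}\Gamma}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{A short proof of the comparison isomorphism\\ for semistable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued extension of $\Q_p$ with perfect residue field $k$, for example a finite extension. Choose a uniformizer $\pi$. Put $W:=W(k)$ and $K_0:=W[1/p]$, and write $W^+$ for $W$ with the log structure $1\mapsto 0$. We consider a proper log scheme, or a proper $p$-adic log formal scheme, $X$ over $\cO_K$ which is \'etale locally \'etale over
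$$\cO_K[T_0,\ldots,T_d]/(T_0\cdots T_r-\pi^\alpha),\qquad 0\le r\le d,\quad \alpha\ge 1,$$
the log structure being generated by $\pi,T_0,\ldots,T_d$. Thus $X$ need not be regular and may carry a horizontal divisor.

Let $\bL$ be a Kummer \'etale $\Z_p$-local system on $X_K$ which is associated, in the sense of Faltings, with a filtered $F$-isocrystal $\cE$; see \ref{def:ass}. This includes every sheaf which is semistable in the sense of Andreatta and Iovita \cite{AI}, with $\cE=\Dar(\bL)$; see \ref{prop:AI}. Let $\cE^+$ be the restriction of $\cE$ to $X_k/W^+$ and set
$$V^i:=\rH^i\bigl(X_\Kbar^{\rm ket},\bL\bigr)[1/p],\qquad D^i:=\rH^i\bigl((X_k/W^+)^{\cris}_{\log},\cE^+\bigr).$$

\noindent We proceed in four steps.

\medskip\noindent 1) We lift $D^i$ to the crystalline cohomology of $\cE$ over a divided power disc, and identify $D^i\otimes_{K_0}K$ with the de Rham cohomology of $\cE$; see \ref{prop:HK}. This identification defines the filtration on $D^i\otimes_{K_0}K$.

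\medskip\noindent 2) We map the crystalline cohomology to $V^i\otimes B_{\log}$; see \S\ref{sec:period}.

\medskip\noindent 3) We show that the de Rham specialization of this map is a filtered isomorphism; see \ref{prop:dR}.

\medskip\noindent 4) We deduce the following theorem in \S\ref{sec:proof}.

\begin{theorem}\label{thm:main}
a) For every $i\ge0$ the representation $V^i$ of $G_K:={\rm Gal}(\Kbar/K)$ is semistable.

b) There is a natural isomorphism $c\colon D^i\to D_\st(V^i)$. It commutes with Frobenius and monodromy, and it identifies the filtrations after extension of scalars to $K$.

c) The isomorphisms $c$ commute with connecting homomorphisms, cup products and K\"unneth maps.
\end{theorem}

This contains \cite[Thm.~1.1]{AI}. There $X$ is also assumed to be algebraic, geometrically connected and globally deformable to $W[\![Z]\!]$, and we need none of these hypotheses.

The proof is short because the map in 2) is never shown directly to be an isomorphism, not even locally. Steps 1) and 2) produce the map $c$. By 1) and 3) the composite
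$$D^i\otimes_{K_0}K\lra D_\st(V^i)\otimes_{K_0}K\subset D_\dR(V^i)$$
is a filtered isomorphism of spaces of dimension $\dim V^i$. This forces both a) and b).

\bigskip\noindent The earlier proofs with coefficients fall into three groups.

\smallskip
i) Faltings \cite{Fa} defines a period map by evaluating the crystal on $A_\cris$, and inverts it by means of Poincar\'e duality.

ii) Andreatta and Iovita \cite{AI}, extending \cite{AB}, compute the geometric Galois cohomology of the relative crystalline period rings and of their filtrations. They conclude with de Rham duality and with arguments of Colmez and Fontaine. For good reduction over an unramified base, Tan and Tong \cite{TT} conclude instead with the primitive comparison theorem, but they still rely on \cite{AB}.

iii) The most recent proofs pass through an integral cohomology theory. Prismatic cohomology is used by Guo and Reinecke \cite{GR} for good reduction. For semistable reduction it is used by Du, Moon and Shimizu, building on work of Tian; see the account in \cite[\S1]{DDY}, which also reports a generalization announced by Inoue and Koshikawa. Diao, Duan and Yao \cite{DDY} use logarithmic $A_{\inf}$-cohomology and the prismatic description of semistable sheaves of \cite{DLMS}. Their theorem concerns $\alpha=1$ without horizontal divisor.

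\medskip
We use no duality, no integral cohomology theory and no weak admissibility, and we do not compute the local cohomology of crystalline period sheaves. The de Rham comparison theorem is not assumed either. The one deep input is the mod $p$ statement \ref{thm:input}, namely perfectoid acyclicity and the primitive comparison theorem, which involves no isocrystals. Otherwise we use the foundations of log crystalline and Kummer \'etale cohomology and classical facts on period rings.

The individual tools have well known sources. The period map is that of Faltings, written with a Poincar\'e lemma as in \cite{AI}. Proposition \ref{prop:prim} is a variant of \cite[Thm.~1.1]{TT}. Proposition \ref{prop:dR} and Lemma \ref{lem:acyclic} follow Scholze \cite{Sc} and his logarithmic successors \cite{DLLZ2}. Proposition \ref{prop:HK} is Dwork's trick, used as in \cite{BO}, \cite{HK} and \cite{Be}, and Lemma \ref{lem:Frob} rests on the decomposition behind the Cartier isomorphism. Crystalline and de Rham period maps are also compared in \cite{Be} for constant coefficients, and related comparison morphisms with coefficients are studied in \cite{ABSV}. Our contribution is to show that these tools suffice.

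Chapter 2 contains the proof, apart from two local computations which are done in chapter 3. In \S\ref{sec:AI} we check that the sheaves of \cite{AI} satisfy our hypothesis. The statement of \cite[Thm.~1.1]{AI} presupposes the filtered $F$-isocrystal $\Dar(\bL)$, and we do not repeat its construction. This object and the definition of a semistable sheaf are all that we take from that article.

\section{Period sheaves and the comparison isomorphism}

\subsection{Notations}

\subsubsection{The classical period rings}\label{sec:classical}

Let $C$ be the completion of $\Kbar$. Fix compatible systems $\varepsilon$, $p^\flat$, $\pi^\flat$ of $p$-power roots of $1$, $p$, $\pi$, the first one primitive. The rings $A_{\inf}$, $A_\cris$, $B_\cris$, $B_\dR$ and the element $t=\log[\varepsilon]$ are those of \cite{Fo}. Recall that $p$ and $[\varepsilon]-1$ are units of $B_\cris=A_\cris[1/t]$. We write $B\{\langle x_1,\ldots,x_n\rangle\}$ for the $p$-adically completed divided power (DP) polynomial ring over $B$.

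Let $P_\pi\in W[Z]$ be the minimal polynomial of $\pi$ and let $e$ be its degree. Let $S$ be the $p$-adically completed DP envelope of $(P_\pi)\subset W[Z]$. It has the topological $W$-basis $Z^m/\lfloor m/e\rfloor!$, $m\ge0$. We endow it with the log structure generated by $Z$, the Frobenius $\varphi(Z)=Z^p$ and the derivation $N=Z\,d/dZ$.

Kato's ring $A_{\log}:=A_\cris\{\langle u-1\rangle\}$ is an $S$-algebra through $Z=[\pi^\flat]u^{-1}$. It carries the Frobenius $\varphi(u)=u^p$, the derivation $N=-u\,d/du$ and an action of $G_K$ fixing $Z$. Put $B_{\log}:=A_{\log}[1/t]$ and define
$$\iota\colon B_{\log}\lra B_\dR,\qquad u\mapsto[\pi^\flat]/\pi .$$
We have $\Ker N=B_\cris$ and $N(\log u)=-1$. Hence the elements of $B_{\log}$ killed by a power of $N$ form the ring $B_\cris[\log u]=B_\st$. By \cite[Thm.~4.2.4]{Fo} the map $B_\st\otimes_{K_0}K\to B_\dR$ induced by $\iota$ is injective. So $D_\st(V)\otimes_{K_0}K\subset D_\dR(V)$ for every representation $V$, and this inclusion defines the filtration on the left side.

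\subsubsection{Assumptions}\label{sec:assumptions}

Let $Q$ be the monoid with generators $Z,T_0,\ldots,T_d$ and relation $T_0\cdots T_r=Z^\alpha$. The group $Q^{\rm gp}$ has the basis $Z,T_1,\ldots,T_d$. Let $N,\partial_1,\ldots,\partial_d$ be the dual logarithmic derivations. The ring $W[Q]$ is free over $W[Z]$ on the monomials $T_0^{n_0}\cdots T_d^{n_d}$ with $\min(n_0,\ldots,n_r)=0$. We index these by their classes in $Q^{\rm gp}/Z^\Z=\Z^d$. This gives a basis
\begin{equation}\label{eq:basis}
(\tau_m)_{m\in\Z^r\times\N^{d-r}},\qquad \tau_m^n=\tau_{nm},\qquad \partial_i\tau_m=m_i\tau_m .
\end{equation}

A {\em small affine} is a $p$-adic log formal scheme $\Spf R$ with a strict \'etale map to the completion of $\Spec\bigl(W[Q]\otimes_{W[Z]}\cO_K\bigr)$, where $Z\mapsto\pi$. The integers $r$ and $\alpha$ may depend on the connected component. We let $\widetilde R$ be the $(p,Z)$-adically completed \'etale $W[Q]$-algebra lifting $R$. It has a unique Frobenius lift $\varphi$ which is the $p$-th power on $Q$.

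We assume that $X$ is a proper $p$-adic log formal scheme over $\cO_K$ with a strict \'etale surjection $U=\Spf R\to X$ from a small affine. Put $X_0:=X\otimes\Z/p$. The generic fibre $X_K$ is a smooth rigid space with the log structure of a normal crossing divisor.

A proper log scheme as in the introduction is replaced by its completion. This does not change $V^i$. Indeed, algebraic and analytic Kummer \'etale cohomology both equal the \'etale cohomology of the complement of the divisor (\cite[\S7]{Il}, \cite[Thm.~4.6.1]{DLLZ1}), to which Huber's comparison theorem \cite[Thm.~3.8.1]{Hu} applies. The filtered de Rham cohomology is unchanged by GAGA.

\subsubsection{Divided power envelopes}\label{sec:DP}

A {\em thickening} is an affine exact DP immersion $Y_0\subset\Spf B$ with fine log structures, where $B$ is a $p$-adically complete $W$-algebra. An {\em envelope} is a $p$-adically completed log DP envelope. We use the standard local description of envelopes \cite[\S5, 6.5]{Ka}:

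\medskip\noindent{\bf (DP)} {\em Let $Y_0\subset\Spf B$ be a thickening and $f\colon\Spf B\to\mathcal U$ a morphism over a given base. Assume that $\mathcal U$ is formally log smooth over the base, with log coordinates $z_1,\ldots,z_n$. Then the envelope of $Y_0$ in $\Spf B\times\mathcal U$ is $B\{\langle w_1-1,\ldots,w_n-1\rangle\}$, with $w_i=f^*(z_i)/z_i$.}

\medskip\noindent Termwise integration shows that the de Rham complex of this ring over $B$ is continuously and $B$-linearly homotopy equivalent to $B$. We call this the Poincar\'e lemma.

Let $U^q=\Spf R^q$ be the $(q+1)$-fold fibre product of $U$ over $X$; it is a small affine through the first projection. Let $\widetilde U^q$ be the $(q+1)$-fold product of $\Spf\widetilde R$ over $W[\![Z]\!]$. It has log coordinates $Z$ and $T_i^{(j)}$ over $W$, for $1\le i\le d$ and $0\le j\le q$. The envelopes $P^q$ of $U^q$ in $\widetilde U^q$ form a cosimplicial $S$-algebra with Frobenius, and there are surjections $P^q\to R^q$. Apply (DP) over $W[\![Z]\!]$ to $P'^q:=\widetilde{R^q}\hot_{W[\![Z]\!]}S$ and to lifts of the other $q$ projections. We get
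\begin{equation}\label{eq:Pq}
P^q=P'^q\{\langle w_1-1,\ldots,w_{qd}-1\rangle\},
\end{equation}
and the inclusion $P'^q\subset P^q$ commutes with $\varphi$. Since $\widetilde{R^q}$ is flat over $W[\![Z]\!]$ and complete, $P^q$ is the $p$-adic completion of a free $S$-module.

Let $\omega_q^\bullet$ be the exterior algebra on the $\dlog T_i^{(j)}$. If $M$ is a $P^q$-module with an integrable log connection relative to $W$, then $M\otimes\omega_q^\bullet$ denotes its de Rham complex relative to $S$. The coefficient $N\colon M\to M$ of $\dlog Z$ in the connection defines an endomorphism of this complex.

\subsection{The pro-Kummer \'etale site}

Let $\fX$ be the pro-Kummer \'etale site of $X_K$ \cite[\S5]{DLLZ1}, localized at $X_\Kbar$. The group $G_K$ acts on it, and its cohomology commutes with filtered colimits. Let $\fU^q$ be the further localization at $U^q_K$. We regard $\bL$ as the sheaf $\varprojlim\bL/p^n$ on $\fX$, so that $V^i=\rH^i(\fX,\bL)[1/p]$. For a log affinoid perfectoid object $Y$ of $\fX$ we write $A:=\widehat\cO(Y)$ and $A^+:=\widehat\cO^+(Y)$.

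The following is \cite[5.3.12, 5.4.3, 6.2.1]{DLLZ1}. It goes back to Faltings \cite{Fa} and Scholze \cite{Sc}.

\begin{theorem}\label{thm:input}
(1) The log affinoid perfectoid objects form a basis of $\fX$. For such an object $Y$ the map $A^+/p\to\RG(Y,\cO^+/p)$ is an almost isomorphism, and $\RG(Y,\widehat\cO)=A$.

(2) For every Kummer \'etale $\mathbb F_p$-local system $\mathbb M$ the complex $\RG(\fX,\mathbb M)$ is perfect, and $\RG(\fX,\mathbb M)\otimes\cO_C/p\to\RG(\fX,\mathbb M\otimes\cO^+/p)$ is an almost isomorphism.
\end{theorem}

\subsection{Fontaine's sheaves}

\subsubsection{The sheaves $\bA_\cris$ and $\bA_{\log}$}

For $Y$ as above let $A_\cris(Y)$ and $B_\dR^+(Y)$ be Fontaine's rings attached to $A^+$, and put $A_{\log}(Y):=A_\cris(Y)\{\langle u-1\rangle\}$. Let $\bA_\cris$, $\bB_\dR^+$, $\bA_{\log}$ be the associated sheaves. Inverting $t$ gives $\bB_\cris$, $\bB_\dR$, $\bB_{\log}$.

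A {\em frame} of $Y$ is a map $Y\to U_K$ together with a compatible system $z^\flat$ of $p$-power roots of each $z\in Q$ in the log structure of $Y$, multiplicative in $z$. The objects admitting a frame form a basis, and one can always arrange that $Z^\flat=\pi^\flat$. Give $Y_0:=\Spec A^+/p$ the log structure pulled back from $X$. A frame defines the log structure $z\mapsto[z^\flat]$ on $A_\cris(Y)$, which makes this ring a thickening of $Y_0$ with a lift of Frobenius. By \'etaleness it also defines a lift $\Spf A_\cris(Y)\to\Spf\widetilde R$ of $Y_0\to U$.

The thickening does not depend on the frame. Indeed, \'etale locally on $X$ an element $z'$ of a second chart can be written $az$ with $a\in\cO_X^*$ and $z\in Q$. Then $z'^\flat=a^\flat z^\flat$ for a unique system of roots $a^\flat$ of $a$, and $z'\mapsto[a^\flat]z$ identifies the two log structures. In particular the thickening is functorial in $Y$ and compatible with $G_K$.

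\subsubsection{The sheaves $\OA^q$}

Let $Y\in\fU^q$ admit a frame over each of the $q+1$ projections to $U_K$. Let $\cO A^q(Y)$ be the envelope of $Y_0$ in $\Spf A_\cris(Y)\times_W\widetilde U^q$. It is a $P^q$-algebra with a Frobenius and an $A_\cris(Y)$-linear connection. By (DP),
$$\cO A^q(Y)=A_\cris(Y)\{\langle u-1,\,v_i^{(j)}-1\rangle\},\qquad u=[\pi^\flat]/Z,\quad v_i^{(j)}=[T_i^{(j)\flat}]/T_i^{(j)} .$$
Let $\OA^q$ be the associated sheaf on $\fU^q$ and put $\OB^q:=\OA^q[1/t]$. For varying $q$ these are sheaves on the simplicial site $\fU^\bullet$. By the Poincar\'e lemma
\begin{equation}\label{eq:PL}
\bB_{\log}\lra\OB^q\otimes\omega_q^\bullet
\end{equation}
is a quasi-isomorphism on $\fU^q$. It commutes with $\varphi$, $N$ and $G_K$.

\subsubsection{The sheaf $\OB_\dR$}

Let $\OB_\dR^+$ be the logarithmic structural de Rham sheaf of \cite[\S\S2.2--2.3]{DLLZ2}. It is a filtered algebra over $\cO_{X_K}$ and $\bB_\dR^+$ with a $\bB_\dR^+$-linear log connection. For a section $z$ of the log structure with a system of roots $z^\flat$, it contains an element $[z^\flat]/z\in1+\Fil^1$, multiplicative in $z^\flat$, whose logarithmic derivative is $-\dlog z$. Over a framed object
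$$\OB_\dR^+=\bB_\dR^+[\![v_1-1,\ldots,v_d-1]\!],\qquad v_i=[T_i^\flat]/T_i,$$
with the $(t,v_1-1,\ldots,v_d-1)$-adic filtration. We put $\OB_\dR:=\OB_\dR^+[1/t]$, without completing, and $\Fil^n\OB_\dR:=\sum_m t^{-m}\Fil^{n+m}\OB_\dR^+$. Then
$$\Gr^0\OB_\dR=\widehat\cO[y_1,\ldots,y_d],\qquad y_i=t^{-1}\log v_i .$$
Termwise integration shows that $\bB_\dR^+\to\Fil^{-\bullet}\OB_\dR\otimes\omega_X^\bullet$ is a quasi-isomorphism, where $\omega_X^\bullet$ denotes the log differentials of $X_K/K$.

Define an $\bA_\cris$-algebra map $\iota\colon\OA^q\to\OB_\dR^+$ on $\fU^q$ by sending $u$ to $[\pi^\flat]/\pi$ and $v_i^{(j)}$ to $[T_i^{(j)\flat}]/T_i^{(j)}$. The DP series converge for the filtration of the target. The map is independent of the frames and commutes with the connections and the simplicial maps.

Its restriction to $P^q$ is the composite $P^q\to R^q\to\OB_\dR^+$. To see this, work locally and modulo $\Fil^n$, where both maps are $p$-adically continuous. They agree modulo $\Fil^1$. By multiplicativity of $[z^\flat]/z$ they agree on every Laurent monomial in $Z$ and the $T_i^{(j)}$ which lies in the log structure. By \'etaleness they then agree on the $q+1$ copies of $\widetilde R$. These elements and divided powers generate $P^q$ topologically, and $p$ is invertible in the target.

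\subsubsection{Cohomology of $\bB_{\log}$ and $\bB_\dR^+$}

\begin{proposition}\label{prop:prim}
For every $\Z_p$-local system $\bL$ the natural maps
$$V^i\otimes_{\Q_p}B_{\log}\lra\rH^i(\fX,\bL\otimes\bB_{\log}),\qquad V^i\otimes_{\Q_p}B_\dR^+\lra\rH^i(\fX,\bL\otimes\bB_\dR^+)$$
are isomorphisms.
\end{proposition}

\begin{proof}
Let $\mathfrak m^\flat$ be the maximal ideal of $\cO_C^\flat$ and let $\lambda\in W(\mathfrak m^\flat)$. Suppose that $M$ is a complex of $A_{\inf}$-modules and that $\mathfrak m^\flat$ kills the cohomology of $M\otimes^{\rm L}\Z/p$. Then the cohomology of $M\otimes^{\rm L}\Z/p^n$ is killed by $[a]^n$ for all $a\in\mathfrak m^\flat$, hence by all $[a]$, hence by $\lambda$. By the Milnor sequence, $\lambda^2$ kills the cohomology of the derived $p$-completion of $M$.

Let $(\bA,\Lambda(Y),\Lambda,\lambda)$ be either
$$(\bA_{\log},A_{\log}(Y),A_{\log},[\varepsilon]-1)\qquad\text{or}\qquad(\widehat\cO^+,A^+,\cO_C,[p^\flat]).$$
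The ring $A_{\log}(Y)$ has no $p$-torsion, and modulo $p$ it is free over $A^{+\flat}/(p^\flat)^p$ on the elements $([p^\flat]-p)^{[pm]}(u-1)^{[n]}$. So in both cases $\bA/p$ is a direct sum of finite successive extensions of $\cO^+/p$, and $\Lambda(Y)/p$ and $\Lambda/p$ decompose accordingly. By \ref{thm:input} the first paragraph applies to the cones of
$$\bL(Y)\otimes\Lambda(Y)\lra\RG(Y,\bL\otimes\bA),\qquad\RG(\fX,\bL)\otimes\Lambda\lra\RG(\fX,\bL\otimes\bA),$$
for every $Y$ in the basis on which $\bL$ is free. Both sources are derived $p$-complete. The first map therefore shows that $\bL\otimes\bA\to{\rm R}\varprojlim\bL\otimes\bA/p^n$ is an isomorphism after inverting $\lambda$. The second then gives
$$\RG(\fX,\bL)\otimes\Lambda[1/\lambda]\cong\RG(\fX,\bL\otimes\bA[1/\lambda]).$$

In the first case we invert $t$ and obtain the first assertion. In the second case we get $\RG(\fX,\bL)\otimes C\cong\RG(\fX,\bL\otimes\widehat\cO)$. This is the reduction modulo $t$ of $\RG(\fX,\bL)\otimes B_\dR^+\to\RG(\fX,\bL\otimes\bB_\dR^+)$. Both sides are derived $t$-complete, the target because $\bB_\dR^+={\rm R}\varprojlim\bB_\dR^+/t^n$ by \ref{thm:input}(1). The second assertion follows.
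\end{proof}

\subsection{Semistable sheaves and their cohomology}

\subsubsection{Filtered $F$-isocrystals}\label{sec:isoc}

An {\em isocrystal} $\cE$ assigns a finite projective $B[1/p]$-module $\cE(B)$ to every thickening $Y_0\subset\Spf B$ with $Y_0$ over $X_0$, compatibly with base change. As in \cite{AI} we require that, over $S$, it be obtained from a finitely presented crystal by inverting $p$. An {\em $F$-isocrystal} is an isocrystal with an isomorphism $F^*\cE\cong\cE$. Evaluation on $X_0\subset X$ gives a vector bundle $\cE_K$ on $X_K$ with an integrable log connection. We call $\cE$ {\em filtered} if $\cE_K$ is given a finite decreasing filtration by subbundles satisfying Griffiths' transversality.

Consider the total complexes
$$\cK:={\rm Tot}\bigl(q\mapsto\cE(P^q)\otimes\omega_q^\bullet\bigr),\qquad\cK_\dR:={\rm Tot}\bigl(q\mapsto\cE(R^q)\otimes\omega_X^\bullet\bigr).$$
The second is filtered by the $\Fil^{n-\bullet}\cE_K\otimes\omega_X^\bullet$. It computes the de Rham cohomology $\rH^i_\dR$ of $\cE_K$ with its Hodge filtration. The first has continuous endomorphisms $\varphi$ and $N$ with $N\varphi=p\varphi N$. By \eqref{eq:Pq} its terms are direct summands of Banach modules of the form $(\widehat\bigoplus S)[1/p]$.

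Let $x_0\colon S\to W$ and $x_\pi\colon S\to\cO_K$ be the $W$-algebra maps $Z\mapsto0$ and $Z\mapsto\pi$. For $x=x_0\varphi^n$ or $x=x_\pi\varphi^n$, let $\cK_x$ be the completed base change of $\cK$ along $x$.

By \cite[Thm.~6.4]{Ka} and \'etale descent \cite[\S2]{HK}, the complex $\cK$ computes the crystalline cohomology of $\cE$ on $X_0/S$, and $\rH^i(\cK_{x_0})=D^i$. The de Rham complex relative to $W$ is the mapping fibre of $N$, so $N$ induces the usual monodromy operator on $D^i$. The natural map $\cK_{x_\pi}\to\cK_\dR$ is a quasi-isomorphism by \eqref{eq:Pq} and the Poincar\'e lemma.

\begin{proposition}\label{prop:HK}
(1) The space $D^i$ has finite dimension. On it $\varphi$ is bijective and $N$ is nilpotent.

(2) The map $\rH^i(\cK)\to D^i$ has a unique $K_0$-linear section $s$ which commutes with $\varphi$. This section commutes with $N$.

(3) The induced map $s_\pi\colon D^i\otimes_{K_0}K\to\rH^i_\dR$ is an isomorphism.
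\end{proposition}

By the uniqueness in (2), $s_\pi$ is the identification used in \cite{HK} and \cite{AI}.

\begin{proof}
(1) The isocrystal $\cE^+$ comes from a coherent crystal on $X_k/W^+$, which we may take without $p$-torsion. The cohomology complex of this crystal is derived $p$-complete. Modulo $p$ it computes the de Rham cohomology of a coherent module on the proper scheme $X_k$, so its cohomology groups are finitely generated over $W$. Frobenius is bijective by Lemma \ref{lem:Frob} for $x=x_0$. The relation $N\varphi=p\varphi N$ shows that $N$ shifts slopes by one, so it is nilpotent.

\smallskip
(2) Put $I:=\Ker x_0$ and $\cJ:=\Ker(\cK\to\cK_{x_0})$. For $m\ge1$ the integer $\lfloor p^nm/e\rfloor!/\lfloor m/e\rfloor!$ is divisible by $\lfloor(p^n-1)/e\rfloor!$. Hence
\begin{equation}\label{eq:contract}
\varphi^n(I)\subset p^{c_n}I,\qquad\text{with } c_n/n\to\infty .
\end{equation}
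Write $\cK^j$ as a summand of $(\widehat\bigoplus S)[1/p]$ and let $f_\nu$ be the projections of the basis vectors. Every element of the unit ball of $\cJ^j$ is a sum $\sum a_\nu f_\nu$ with $a_\nu\in I$ tending to $0$. As $\varphi$ is bounded on $\cK^j$, the norm of $\varphi^n$ on $\cJ^j$ is at most $|p|^{c_n-bn}$ for some constant $b$.

Let $D$ be any finite dimensional $K_0$-space with a bijective Frobenius. For a linear map $f$ on $D$ put $\Phi(f):=\varphi f\varphi^{-1}$. By the estimate, $\sum_n(p^m\Phi)^n$ converges on $\Hom_{K_0}(D,\cJ^j)$ for every $m\in\Z$. Passing to cohomology,
\begin{equation}\label{eq:bij}
1-p^m\Phi\ \text{ is bijective on }\ \Hom_{K_0}\bigl(D,\rH^j(\cJ)\bigr).
\end{equation}

The boundary maps $D^i\to\rH^{i+1}(\cJ)$ are fixed by $\Phi$, so they vanish. Thus
$$0\lra\rH^i(\cJ)\lra\rH^i(\cK)\lra D^i\lra0$$
is exact. Choose a linear section $s'$. For $f\colon D^i\to\rH^i(\cJ)$, the section $s'+f$ commutes with $\varphi$ if and only if $(1-\Phi)f=\Phi(s')-s'$. By \eqref{eq:bij} there is exactly one such $f$. Finally $g:=Ns-sN$ takes values in $\rH^i(\cJ)$ and satisfies $g=p\Phi(g)$, so $g=0$.

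\smallskip
(3) Let $s_x\colon D^i\otimes_{K_0,x}K\to\rH^i(\cK_x)$ be induced by $s$, for $x=x_\pi\varphi^n$. Frobenius maps the source and target of $s_{x\varphi}$ isomorphically onto those of $s_x$, by (1) and Lemma \ref{lem:Frob}, and it intertwines the two maps. So it suffices to show that $s_x$ is bijective for one large $n$.

Represent the sections $s$ by cocycles, and let $\cQ$ be the cone of the resulting map $\bigoplus_iD^i[-i]\otimes_WS\to\cK$. Then $\cQ_{x_0}$ is an exact complex of Banach spaces over the discretely valued field $K_0$, so it has a continuous contracting homotopy. Each $\cQ^j$ is a summand of some $(\widehat\bigoplus S)[1/p]$, so the homotopy lifts to continuous $S$-linear maps $h\colon\cQ^j\to\cQ^{j-1}$.

The chain map $\delta:=1-dh-hd$ vanishes at $x_0$. In degrees $\le i$ its matrix entries therefore lie in $p^{-b}I$ for some $b$. By \eqref{eq:contract}, for $n$ large $\delta$ has norm $<1$ on $\cQ_x^j$ for $j\le i$. A cocycle $z\in\cQ_x^j$ then equals $dh\bigl(\sum_m\delta^mz\bigr)$. Thus $\cQ_x$ is exact in degrees $\le i$, and $s_x$ is bijective.
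\end{proof}

\subsubsection{Semistable sheaves}

Let $\cE$ be a filtered $F$-isocrystal, and let $\cE(\bB_\cris)$ be the sheaf associated to $Y\mapsto\cE(A_\cris(Y))[1/t]$. Suppose given a $\bB_\cris$-linear isomorphism
$$\eta\colon\cE(\bB_\cris)\lra\bL\otimes\bB_\cris$$
which commutes with $\varphi$ and $G_K$. The thickening $\cO A^q(Y)$ receives maps from both $P^q$ and $A_\cris(Y)$. So the crystal property and $\eta$ give isomorphisms
$$\eta^q\colon\cE(P^q)\otimes_{P^q}\OB^q\cong\cE(\bB_\cris)\otimes_{\bB_\cris}\OB^q\cong\bL\otimes\OB^q .$$
They are horizontal for the connections relative to $W$, and they commute with $\varphi$, $G_K$ and the simplicial maps. After base change along $\iota$ they descend to a horizontal isomorphism on $\fX$,
$$\eta_\dR\colon\cE_K\otimes\OB_\dR\cong\bL\otimes\OB_\dR .$$

\begin{definition}\label{def:ass}
We say that $\bL$ and $\cE$ are {\em associated} if we are given an $\eta$ as above such that $\eta_\dR$ identifies the tensor product filtration with $\bL\otimes\Fil^\bullet\OB_\dR$.
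\end{definition}

\subsubsection{The period maps}\label{sec:period}

Let $\bL$ and $\cE$ be associated. The maps $f\mapsto\eta^q(f\otimes1)$ and $f\mapsto\eta_\dR(f\otimes1)$ give the left horizontal arrows of a commutative diagram
$$\begin{array}{ccccc}
\cK&\lra&\RG\bigl(\fU^\bullet,\bL\otimes\OB^\bullet\otimes\omega^\bullet_\bullet\bigr)&\stackrel{\sim}{\longleftarrow}&\RG(\fX,\bL\otimes\bB_{\log})\\[3pt]
\big\downarrow&&\big\downarrow\iota&&\big\downarrow\iota\\[3pt]
\cK_\dR&\lra&\RG\bigl(\fU^\bullet,\bL\otimes\OB_\dR\otimes\omega_X^\bullet\bigr)&\stackrel{\sim}{\longleftarrow}&\RG(\fX,\bL\otimes\bB_\dR).
\end{array}$$
The right horizontal arrows are quasi-isomorphisms by \eqref{eq:PL}, its de Rham analogue, and descent for the covering $U_K\to X_K$. The diagram is $G_K$-equivariant for the trivial action on the left column, and the top row commutes with $\varphi$ and $N$. Using \ref{prop:prim} we obtain a commutative square
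\begin{equation}\label{eq:square}
\begin{array}{ccc}
\rH^i(\cK)&\stackrel{\rho}{\lra}&(V^i\otimes B_{\log})^{G_K}\\[3pt]
\big\downarrow&&\big\downarrow\iota\\[3pt]
\rH^i_\dR&\stackrel{\rho_\dR}{\lra}&(V^i\otimes B_\dR)^{G_K}
\end{array}
\end{equation}
in which $\rho$ commutes with $\varphi$ and $N$.

\begin{proposition}\label{prop:dR}
The map $\rho_\dR$ induces a filtered isomorphism $\rH^i_\dR\otimes_KB_\dR\cong V^i\otimes_{\Q_p}B_\dR$. In particular $\rho_\dR\colon\rH^i_\dR\to D_\dR(V^i)$ is a filtered isomorphism and $\dim_K\rH^i_\dR=\dim_{\Q_p}V^i$.
\end{proposition}

\begin{proof}
Since $\eta_\dR$ is a filtered isomorphism, the bottom row of the first diagram gives a $B_\dR^+$-linear map
$$\Fil^0(\cK_\dR\otimes_KB_\dR)\lra\RG\bigl(\fU^\bullet,\Fil^0(\cE_K\otimes\omega_X^\bullet\otimes\OB_\dR)\bigr)\cong\RG(\fX,\bL\otimes\bB_\dR^+).$$
We claim that it is a quasi-isomorphism. The source is a finite successive extension of the complexes $\Gr^a\cK_\dR\otimes t^{-a}B_\dR^+$. So its cohomology is finitely generated, by the finiteness of coherent cohomology on $X_K$. The cohomology of the target is $V^i\otimes B_\dR^+$. By Nakayama's lemma it suffices to prove the claim modulo $t$.

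Modulo $t$ the complex of sheaves in the middle becomes
$$\bigoplus_a\Gr^a(\cE_K\otimes\omega_X^\bullet)\otimes t^{-a}\Gr^0\OB_\dR .$$
Its differential has two parts. The part coming from $\cE_K$ is $\cO_{X_K}$-linear and preserves $a$, and the part coming from $\OB_\dR$ raises $a$ by one. Filter both sides by $a$ and then by the degree of forms. We are reduced to showing that $\RG(X_K,\cF)\otimes_KC\to\RG(\fX,\cF\otimes\Gr^0\OB_\dR)$ is a quasi-isomorphism for a vector bundle $\cF$. This is Lemma \ref{lem:acyclic}, and the claim follows.

Inverting $t$ we get $\rH^i_\dR\otimes B_\dR\cong V^i\otimes B_\dR$. The lattice $V^i\otimes B_\dR^+$ corresponds to the image of $\rH^i\bigl(\Fil^0(\cK_\dR\otimes B_\dR)\bigr)$. The cocycles in $\cK_\dR^i$, with the induced filtration, form a filtered direct summand. Hence this image is $\Fil^0(\rH^i_\dR\otimes B_\dR)$. Multiplying by powers of $t$ gives the first assertion, and taking $G_K$-invariants gives the second.
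\end{proof}

\subsubsection{The comparison isomorphism}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $c:=\rho\circ s$. It commutes with $\varphi$ and $N$, and $N$ is nilpotent on $D^i$. By \S\ref{sec:classical} its image therefore lies in $(V^i\otimes B_\st)^{G_K}=D_\st(V^i)$. By \eqref{eq:square} the composite
$$D^i\otimes_{K_0}K\stackrel{c\otimes1}{\lra}D_\st(V^i)\otimes_{K_0}K\subset D_\dR(V^i)$$
equals $\rho_\dR\circ s_\pi$. This is a filtered isomorphism by \ref{prop:HK}(3) and \ref{prop:dR}. So the inclusion is an equality and $c\otimes1$ is a filtered isomorphism. Hence $c$ is bijective and
$$\dim_{K_0}D_\st(V^i)=\dim_K\rH^i_\dR=\dim_{\Q_p}V^i,$$
so that $V^i$ is semistable. The map $c$ is functorial in $(\bL,\cE)$. It does not depend on $U$, because two coverings can be compared with their disjoint union. This proves a) and b).

For c), the top row of the diagram in \S\ref{sec:period} is exact in $(\bL,\cE)$ and multiplicative. So $\rho$ commutes with connecting homomorphisms and cup products. The failure of $s$ to commute with one of these operations is a $\Phi$-invariant linear map to some $\rH^j(\cJ)$, and it vanishes by \eqref{eq:bij}.

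It remains to treat K\"unneth maps. Of the charts we use only the coordinates $Z,T_1,\ldots,T_d$ and the basis \eqref{eq:basis}, and these also exist for a product of charts over $\cO_K$. So the proof applies to a product $X\times X'$, with the covering $U\times U'$. With this covering $\rho$, and by \eqref{eq:bij} also $s$, commutes with pull-back along the two projections. The K\"unneth map is the cup product of these pull-backs. In particular the K\"unneth formula for de Rham cohomology implies the one for $D^i$ and for $V^i$.
\end{proof}

\section{The local theory}

\subsection{Frobenius on the de Rham complex}

\begin{lemma}\label{lem:Frob}
For $x=x_0$ or $x=x_\pi\varphi^n$, the linear map $\cK_{x\varphi}\to\cK_x$ induced by $\varphi$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
It suffices to treat each simplicial degree $q$. By \eqref{eq:Pq} and the Poincar\'e lemma we may replace $P^q$ by $P'^q$. Let $B$ and $B'$ be the completed base changes of $P'^q$ along $x$ and $x\varphi$. They are noetherian, and $p$-adically \'etale over the corresponding completed base changes $B^\square$ and $B'^\square$ of $W[Q]$.

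Frobenius induces a map $B'\to B$ sending $\tau_m$ to $\tau_{pm}$. The ring $B^\square$ is finite over $B'^\square$, and $B=B'\otimes_{B'^\square}B^\square$ because the relative Frobenius of an \'etale map is an isomorphism. Sorting the $\tau_m$ by the class of $m$ modulo $p$, we get from \eqref{eq:basis} a decomposition into finite $B'$-modules
$$B=\bigoplus_{\mu\in\{0,\ldots,p-1\}^d}B_\mu,\qquad B_0=B',\qquad(\partial_i-\mu_i)B_\mu\subset pB_\mu .$$

The $F$-structure identifies $\cE(B)$ with $\bigoplus_\mu\cE(B')\otimes_{B'}B_\mu$. Its de Rham complex is the Koszul complex of the commuting operators
$$\nabla_i=p\nabla_i'\otimes1+1\otimes\partial_i,$$
where the $\nabla_i'$ are the components of the connection of $\cE(B')$. The map of the lemma is an isomorphism onto the summand $\mu=0$, given by $p^j$ in degree $j$.

Let $\mu\ne0$ and choose $i$ with $\mu_i\ne0$. The crystal underlying $\cE$ provides a finite $B'$-module $M$ with $M[1/p]=\cE(B')$ on which $\nabla_i'$ acts. On the $p$-adically complete module $M\otimes_{B'}B_\mu$, the operator $\nabla_i$ is congruent modulo $p$ to the unit $\mu_i$. So it is invertible, and the summand $\mu$ is acyclic.
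\end{proof}

\subsection{The geometric cohomology of $\Gr^0\OB_\dR$}

\begin{lemma}\label{lem:acyclic}
(1) For a small affine $U=\Spf R$ we have $\RG(U_\Kbar,\Gr^0\OB_\dR)=R\hot_{\cO_K}C$.

(2) For a vector bundle $\cF$ on $X_K$ we have $\RG(X_K,\cF)\otimes_KC\cong\RG(\fX,\cF\otimes\Gr^0\OB_\dR)$.
\end{lemma}

\begin{proof}
(1) Extracting all roots of $T_1,\ldots,T_d$ gives a covering $Y\to U_\Kbar$ with group $\Gamma=\widehat\Z(1)^d$. For the chart itself, the completed ring of this covering has the orthonormal $C$-basis $\tau_m$, $m\in\Q^r\times\Q_{\ge0}^{d-r}$, with $\tau_m^p=\tau_{pm}$. By \'etale base change $Y$ is log affinoid perfectoid, and $A$ is the completed direct sum of its eigenspaces $A_\chi$ for the characters $\chi\in(\Q/\Z)^d$ of $\Gamma$. Moreover $A_0=R\hot C$.

The standard generators $\gamma_i$ of $\Gamma$ satisfy $\gamma_iy_j=y_j+\delta_{ij}$. By \ref{thm:input}(1) and the Cartan--Leray spectral sequence, the cohomology to be computed is $\varinjlim_n\rH^*_{\rm cont}(\Gamma,A[y]_{\le n})$, where $A[y]_{\le n}$ denotes the polynomials of degree $\le n$.

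Suppose that $\zeta:=\chi(\gamma_i)\ne1$. On $A_\chi[y]_{\le n}$ we have $\gamma_i-1=(\zeta-1)+\nu$, with $\|\nu\|\le1$ and $\nu^{n+1}=0$. Since $|\zeta-1|\ge|p|$, this operator has an inverse of norm at most $|p|^{-n-1}$, independently of $\chi$. Group the non-trivial characters according to the first such $i$. On the $i$-th completed sum $\gamma_i-1$ is invertible, so this sum has no cohomology.

What remains is the Koszul complex of the difference operators $\gamma_i-1$ on $A_0[y_1,\ldots,y_d]$. It is a resolution of $A_0$, because $f(y)\mapsto f(y+1)-f(y)$ is surjective on $\Q[y]$ with kernel $\Q$.

(2) On each $U_K^q$ the bundle $\cF$ is a summand of a free one. By (1) the right side is therefore computed by $\cF(U_K^\bullet)\hot_KC$. The complex of Banach spaces $\cF(U_K^\bullet)$ computes $\RG(X_K,\cF)$. Its cohomology is finite dimensional, so it is continuously homotopy equivalent to its cohomology. The claim follows.
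\end{proof}

\subsection{The semistable sheaves of Andreatta and Iovita}\label{sec:AI}

This section serves only to match the hypothesis of \cite[Thm.~1.1]{AI} with Definition \ref{def:ass}.

Let $U=\Spf R$ be a connected small affine \'etale over $X$, and put $P:=\widetilde R\hot S$. Let $\Ybar\to U_K$ be the universal profinite Kummer \'etale covering and $\cG$ its group. It is log affinoid perfectoid, and $A^+$ is the completion of the normalization $\overline R$ of $R$ in it. The ring ${\rm B}^{\cris}_{\log}(\widetilde R)$ of \cite[\S3.4]{AI} is ${\rm B}:=\cO A^0(\Ybar)[1/t]$. Its filtration is $\Fil^n{\rm B}=\sum_mt^{-m}\Fil^{n+m}\cO A^0(\Ybar)$, where the filtration on the right is the DP filtration.

Let $\bL$ be semistable in the sense of \cite[\S2.4]{AI}. Let $\cE=\Dar(\bL)$ be the filtered $F$-isocrystal which appears in their theorem. It comes with a connection relative to $W$, and so is an object as in \S\ref{sec:isoc}; see \cite[Thm.~6.2]{Ka}. Semistability says that the natural $\cG$-equivariant maps
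\begin{equation}\label{eq:AI}
\cE(P)\otimes_P{\rm B}\lra\bL(\Ybar)\otimes{\rm B},
\end{equation}
which are compatible for varying $U$, are isomorphisms. By definition the connection, Frobenius and filtration of $\cE(P)$ are induced from the right side, and $\Fil^n\cE_K$ is the image of $\Fil^n\cE(P)$.

\begin{proposition}\label{prop:AI}
The sheaf $\bL$ is associated with $\cE=\Dar(\bL)$.
\end{proposition}

\begin{proof}
{\it Step 1: the isomorphism $\eta$.} Take horizontal sections relative to $W$ in \eqref{eq:AI}. By the Poincar\'e lemma we get
$$\cE(A_\cris(\Ybar))[1/t]\cong\bL(\Ybar)\otimes A_\cris(\Ybar)[1/t],$$
compatibly with $\varphi$ and $\cG$. Extend scalars to the objects over $\Ybar$, descend along the $\cG$-torsor $\Ybar\to U_K$, and glue over $U$. This defines $\eta$, and \eqref{eq:AI} is $\eta^0$ on $\Ybar$. It remains to check the condition on filtrations.

\medskip
{\it Step 2: $\Fil^n\cE(R)$ consists of the $f$ with $\eta_\dR(f)\in\bL\otimes\Fil^n\OB_\dR$.} One inclusion holds because $\iota$ is filtered. For the other, put ${\rm B}_\dR^+:=B_\dR^+(\Ybar)[\![v_1-1,\ldots,v_d-1]\!]$ and consider
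$$\cO A^0(\Ybar)\lra{\rm B}_\dR^+[\![u-1]\!]={\rm B}_\dR^+[\![Z-\pi]\!],$$
the target being filtered by the powers of $(t,v_1-1,\ldots,v_d-1,Z-\pi)$. On graded rings this is the inclusion of a DP polynomial ring over $A^+$ in a polynomial ring over $A$. So the filtration of the source is induced from the target. On the target $N=Z\,d/dZ$, and $\iota$ is evaluation at $Z=\pi$.

Let $f\in\cE(R)$ satisfy $\eta_\dR(f)\in\Fil^n$. For every $m$ it has a lift $\tilde f\in\cE(P)$ with $N\tilde f\in P_\pi^m\cE(P)$. Indeed, given such a lift for $m$, we can correct it by an element $P_\pi^{m+1}g$ to get one for $m+1$, because
$$N(P_\pi^{m+1}g)\equiv(m+1)ZP_\pi'P_\pi^m\,g\pmod{P_\pi^{m+1}}$$
and $ZP_\pi'$ is invertible in $K_0[Z]/(P_\pi)$. Fix $b$ with $t^b\eta^0(\cE(P))\subset\bL(\Ybar)\otimes\cO A^0(\Ybar)[1/p]$. By horizontality $t^b\eta^0(\tilde f)\equiv t^b\eta_\dR(f)$ modulo $(Z-\pi)^{m+1}$. For $m\ge n+b$ this element lies in $\Fil^{n+b}$. Hence $\tilde f\in\Fil^n\cE(P)$ and $f\in\Fil^n\cE(R)$.

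\medskip
{\it Step 3: the determinant.} Locally choose a basis $(f_j)$ of $\cE_K$ adapted to the filtration, with $f_j$ of degree $a_j$, and a basis of $\bL$. The elements $t^{-a_j}\eta_\dR(f_j)$ lie in $\bL\otimes\Fil^0\OB_\dR$, and we must show that they form a basis.

Since $\eta_\dR$ comes from $\eta$ by extension of scalars, $\det\eta_\dR$ is a unit of $\OB_\dR^+$ times a unit $\beta$ of $\bB_\dR$. The $t$-adic valuation of $\beta$ at the points of an affinoid perfectoid is upper semicontinuous. This follows by induction, since the zero locus of a function is again affinoid perfectoid. The same holds for $\beta^{-1}$, so the valuation is locally constant. Thus $\det\eta_\dR$ is $t^h$ times a unit of $\OB_\dR^+$, with $h$ a locally constant function on $X_K$.

It suffices to prove $h=\sum_ja_j$, and for this we may shrink $U$. So assume that the basis $(f_j)$ exists on $U_K$. Let $w_j\in\bL(\Ybar)\otimes A[y]$ be the class of $t^{-a_j}\eta_\dR(f_j)$ in $\Gr^0$. We have to show that the exterior product of all the $w_j$ is non-zero.

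\medskip
{\it Step 4: independence of the $w_j$.} Among the sets $J$ with $w_J:=\bigwedge_{j\in J}w_j\ne0$, choose one of maximal cardinality and, subject to this, with $\sum_{j\in J}a_j$ minimal. By horizontality and Griffiths' transversality, $\partial w_j/\partial y_i$ is a linear combination of the $w_l$ with $a_l=a_j-1$. Minimality gives $\partial w_J/\partial y_i=0$. So the coordinates of $w_J$ lie in $A$.

We may shrink $U$ so that $w_J$ vanishes nowhere. Indeed, the maximum of the absolute values of its coordinates is a $\cG$-invariant function on $\Ybar$. After scaling by an element of $\Kbar$, the coordinates lie in $A^+$ and one of them is congruent modulo $p$ to some $g\in\overline R$ of spectral norm $1$. Some non-leading coefficient of the minimal polynomial of $g$ over the normal domain $R$ then has spectral norm $1$. Pass to the non-empty formal open where this coefficient is invertible. At each point above it some conjugate of $g$ has absolute value $1$, so the invariant function equals $1$.

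Now the $w_j$, $j\in J$, form a basis of a direct summand of $\bL(\Ybar)\otimes A[y]$. Suppose that there is an index $l\notin J$. Then $w_l\wedge w_J=0$, so $w_l=\sum_{j\in J}b_jw_j$ for unique $b_j\in A[y]$. By uniqueness $t^{a_l-a_j}b_j$ is $\cG$-invariant. By \ref{lem:acyclic}(1) it lies in $\bigl(R\hot C(a_l-a_j)\bigr)^{G_K}$. By Tate's theorem \cite{Ta} this group is $R[1/p]$ if $a_l=a_j$ and $0$ otherwise. Therefore $\eta_\dR$ sends $f_l-\sum_{j\in J,\,a_j=a_l}b_jf_j$ into $\Fil^{a_l+1}$. By Step 2 this element lies in $\Fil^{a_l+1}\cE(R)$, which contradicts the choice of the basis. So $J$ contains every index, as required.
\end{proof}

\section{List of Symbols}

\noindent $S$, $A_{\log}$, $B_{\log}$, $\iota$: base ring, period rings and specialization, \S\ref{sec:classical}

\noindent $Q$, $\tau_m$, $\widetilde R$: charts and their lifts, \S\ref{sec:assumptions}

\noindent $U^q$, $R^q$, $P^q$, $P'^q$: the \v Cech nerve and its envelopes, \S\ref{sec:DP}

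\noindent $\fX$, $\fU^q$: pro-Kummer \'etale sites, \S2.2

\noindent $\bA_\cris$, $\bA_{\log}$, $\OA^q$, $\OB_\dR$: period sheaves, \S2.3

\noindent $\cK$, $\cK_x$, $\cK_\dR$, $s$: de Rham complexes and the Frobenius section, \S\ref{sec:isoc}

\noindent $\rho$, $\rho_\dR$: period maps, \S\ref{sec:period}

\begin{thebibliography}{DLLZ2}

\bibitem[AB]{AB} F.~Andreatta, O.~Brinon: {\em Acyclicit\'e g\'eom\'etrique de $B_{\rm cris}$}. Comment. Math. Helv. {\bf 88} (2013).

\bibitem[ABSV]{ABSV} F.~Andreatta, M.~Bertolini, M.~Seveso, R.~Venerucci: {\em Syntomic formalism with coefficients}. arXiv:2512.02905.

\bibitem[AI]{AI} F.~Andreatta, A.~Iovita: {\em Semistable sheaves and comparison isomorphisms in the semistable case}. Rend. Semin. Mat. Univ. Padova {\bf 128} (2012), 131--285.

\bibitem[Be]{Be} A.~Beilinson: {\em On the crystalline period map}. Camb. J. Math. {\bf 1} (2013), 1--51.

\bibitem[BO]{BO} P.~Berthelot, A.~Ogus: {\em $F$-isocrystals and de Rham cohomology I}. Invent. Math. {\bf 72} (1983), 159--199.

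\bibitem[DDY]{DDY} H.~Diao, Z.~Duan, Z.~Yao: {\em Logarithmic $A_{\inf}$-cohomology, Part II}. arXiv:2609.07737.

\bibitem[DLLZ1]{DLLZ1} H.~Diao, K.-W.~Lan, R.~Liu, X.~Zhu: {\em Logarithmic adic spaces: some foundational results}. In ``$p$-adic Hodge theory, singular varieties, and non-abelian aspects'', Simons Symposia, Springer (2023).

\bibitem[DLLZ2]{DLLZ2} H.~Diao, K.-W.~Lan, R.~Liu, X.~Zhu: {\em Logarithmic Riemann--Hilbert correspondences for rigid varieties}. J. Amer. Math. Soc. {\bf 36} (2023), 483--562.

\bibitem[DLMS]{DLMS} H.~Du, T.~Liu, Y.~S.~Moon, K.~Shimizu: {\em Log prismatic $F$-crystals and purity}. Preprint (2024).

\bibitem[Fa]{Fa} G.~Faltings: {\em Almost \'etale extensions}. Ast\'erisque {\bf 279} (2002), 185--270.

\bibitem[Fo]{Fo} J.-M.~Fontaine: {\em Le corps des p\'eriodes $p$-adiques}. Ast\'erisque {\bf 223} (1994), 59--111.

\bibitem[GR]{GR} H.~Guo, E.~Reinecke: {\em A prismatic approach to crystalline local systems}. Invent. Math. {\bf 236} (2024).

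\bibitem[Hu]{Hu} R.~Huber: {\em \'Etale cohomology of rigid analytic varieties and adic spaces}. Aspects of Mathematics {\bf E30}, Vieweg (1996).

\bibitem[HK]{HK} O.~Hyodo, K.~Kato: {\em Semi-stable reduction and crystalline cohomology with logarithmic poles}. Ast\'erisque {\bf 223} (1994), 221--268.

\bibitem[Il]{Il} L.~Illusie: {\em An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology}. Ast\'erisque {\bf 279} (2002), 271--322.

\bibitem[Ka]{Ka} K.~Kato: {\em Logarithmic structures of Fontaine--Illusie}. In ``Algebraic analysis, geometry, and number theory'', Johns Hopkins Univ. Press (1989), 191--224.

\bibitem[Sc]{Sc} P.~Scholze: {\em $p$-adic Hodge theory for rigid-analytic varieties}. Forum Math. Pi {\bf 1} (2013), e1; corrigendum, {\bf 4} (2016), e6.

\bibitem[TT]{TT} F.~Tan, J.~Tong: {\em Crystalline comparison isomorphisms in $p$-adic Hodge theory: the absolutely unramified case}. Algebra Number Theory {\bf 13} (2019), 1509--1581.

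\bibitem[Ta]{Ta} J.~Tate: {\em $p$-divisible groups}. In ``Proceedings of a conference on local fields'', Springer (1967), 158--183.

\end{thebibliography}
\end{document}
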